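\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\modz}{~(\operatorname{mod}\Z)}

\title[Chern numbers of pseudo-free circle actions as degrees]{Chern numbers of pseudo-free circle actions as mapping degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
Let $M$ be a closed oriented manifold of dimension $2n+1$ on which the circle acts pseudo-freely.
An and Cho expressed the Chern number of the action, modulo $\Z$, through the weights of the exceptional orbits.
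We give a short proof of their formula by mapping $M$ equivariantly to a sphere with a linear action and counting the preimages of one point.
As an application of the method, we prove their conjecture on the denominator of the Chern number of a fixed-point-free action.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented manifold with a smooth action $\psi$ of the unit circle $S^1\subset\C$.
The formula of Atiyah--Bott \cite{AB} and Berline--Vergne \cite{BV} recovers characteristic numbers of $M$ from a neighborhood of the fixed points.
When there are no fixed points, one may ask what can be recovered from the \emph{exceptional orbits}, that is, the orbits with non-trivial isotropy subgroup.

Suppose that $\psi$ is fixed-point-free and that $\dim M=2n+1$ with $n\geq 1$.
The \emph{Chern number} of the line orbibundle $E=M\times_{S^1}\C$ is
\[
c(M,\psi)=\langle c_1(E)^n,[M/S^1]\rangle=\int_M\alpha\wedge(d\alpha)^n,
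\]
where $\alpha$ is a normalized connection form (see Section \ref{sec:chern}).
Its class in $\R/\Z$ is denoted by $e(M,\psi)$.

The action is \emph{pseudo-free} if, in addition, the set $\E$ of exceptional orbits is finite.
In that case the isotropy subgroup $\Z_{p(C)}$ of $C\in\E$ acts on an oriented slice with weights $q_1(C),\dots,q_n(C)\in\Z_{p(C)}^\times$ (see Section \ref{sec:local}).
Our purpose is to give a short proof of the following theorem of An and Cho.

\begin{theorem}[{\cite[Theorem 1.4]{AC}}]\label{thm:main}
Every closed oriented pseudo-free $S^1$-manifold $(M,\psi)$ of dimension $2n+1$ satisfies
\[
e(M,\psi)=\sum_{C\in\E}\frac{q_1(C)^{-1}\cdots q_n(C)^{-1}}{p(C)}\modz,
\]
where the inverses are taken modulo $p(C)$.
\end{theorem}

The proof in \cite{AC} first builds, for each $(p;q_1,\dots,q_n)$, a closed manifold whose only exceptional orbit has these invariants.
This takes an induction on the dimension, with cyclic quotients and toric resolution of singularities.
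A second induction then removes the exceptional orbits of $M$ one at a time by equivariant gluing.

We avoid all of these constructions by comparing $M$ with a single sphere.
For positive integers $p_0,\dots,p_n$, let $S(p_0,\dots,p_n)$ be the unit sphere in $\C^{n+1}$, oriented as the boundary of the ball, with the action
\[
t\cdot(w_0,\dots,w_n)=(t^{p_0}w_0,\dots,t^{p_n}w_n).
\]

\begin{proposition}\label{prop:map}
Let $(M,\psi)$ be as in Theorem \ref{thm:main}, and let $\ell$ be the least common multiple of the orders of its isotropy subgroups.
Choose positive integers $a_j(C)$ with $a_j(C)q_j(C)\equiv1$ modulo $p(C)$.
Then there is a smooth equivariant map $F:M\to S(\ell,1,\dots,1)$ such that
\[
\deg F\equiv\sum_{C\in\E}\frac{\ell}{p(C)}\,a_1(C)\cdots a_n(C)\pmod{\ell}.
\]
\end{proposition}

The sphere $S(\ell,1,\dots,1)$ has Chern number $1/\ell$, so $c(M,\psi)=\deg F/\ell$ and Theorem \ref{thm:main} follows.
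The argument relies only on the slice theorem, Sard's theorem in its parametric form, Stokes' theorem and the Brouwer degree.
No result of \cite{AC} is assumed.

The closest precedent is an argument of Liang, described in \cite[Remark 3.11]{AC}.
For homotopy spheres with pairwise coprime isotropy orders, he computed the Chern number from an equivariant map of degree $\pm1$ to a linear sphere, due to Montgomery and Yang.
An and Cho remark there that such a map is not available in general.
Our observation is that a map of \emph{some} degree always exists, and that its degree is needed only modulo $\ell$.
The other ingredients are classical.
The power maps that we use near exceptional orbits come from the homotopy classification of lens spaces \cite{O}, and congruences for equivariant degrees are a standard theme in transformation groups \cite{tD}.
Our count of preimages is a form of the orbifold Poincar\'e--Hopf theorem (see Remark \ref{rem:PH}).

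The method also applies to actions that are not pseudo-free.
For an effective fixed-point-free action, Weinstein \cite{W} proved that $\ell^n c(M,\psi)$ is an integer.
An and Cho conjectured that $\ell^{k+1}c(M,\psi)$ is an integer, where $k$ is the dimension of the singular set of the orbifold $M/S^1$ \cite[Conjecture 1.12]{AC}.
This follows from the next statement, with $d=\lceil k/2\rceil$.

\begin{theorem}\label{thm:denominator}
Let $(M,\psi)$ be a closed oriented fixed-point-free $S^1$-manifold of dimension $2n+1$, and let $\ell$ be the least common multiple of the orders of its isotropy subgroups.
If the union of the exceptional orbits has dimension at most $2d+1$, where $0\le d\le n$, then $\ell^{d+1}c(M,\psi)\in\Z$.
\end{theorem}

The sections are arranged in the following way.
Section \ref{sec:local} fixes the local description of an orbit.
Section \ref{sec:chern} expresses the Chern number as a degree.
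Section \ref{sec:proof} contains the proofs of Proposition \ref{prop:map} and Theorem \ref{thm:main}.
Theorem \ref{thm:denominator}, which is not needed for them, is proved in Section \ref{sec:application}.

\section{Local invariants}\label{sec:local}

In this section we recall the weights of an exceptional orbit, and we extend maps from a slice to $M$.
From now on, $M$ is closed, oriented and of dimension $2n+1$, the action has no fixed point, and all maps are smooth.

\begin{theorem}[Slice theorem, \cite{Au}]\label{thm:slice}
Let $C$ be an orbit with isotropy subgroup $\Z_p\subset S^1$, where $p\ge1$.
There is an embedded closed $2n$-ball $D\subset M$, centered at a point of $C$, on which $\Z_p$ acts orthogonally, such that
\[
\rho:S^1\times D\to M,\qquad \rho(t,z)=t\cdot z,
\]
induces a diffeomorphism from $S^1\times_{\Z_p}D$ onto a closed neighborhood $\U$ of $C$.
\end{theorem}

We call $D$ a \emph{slice} and $\U$ a \emph{tube}.
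Thus $\rho$ is a $p$-fold covering of $\U$, which identifies $(t\zeta,z)$ with $(t,\zeta\cdot z)$ for $\zeta\in\Z_p$.
We orient $D$ so that $\rho$ preserves orientation.
A slice may always be replaced by a smaller concentric ball.

Suppose that the action is pseudo-free and that $C$ is exceptional.
Then $\Z_p$ acts freely on $D\setminus\{0\}$, so the eigenvalues of a generator are primitive $p$-th roots of unity.
Hence there are complex coordinates on $D$ in which
\[
\zeta\cdot(z_1,\dots,z_n)=(\zeta^{q_1}z_1,\dots,\zeta^{q_n}z_n),\qquad \gcd(q_j,p)=1.
\]
Conjugating $z_1$ if necessary, we take these coordinates to be positively oriented.
We write $p(C)=p$ and call $q_j(C)=q_j$ the \emph{weights} of $C$.

\begin{remark}
In \cite{AC} the weights are read off from a neighborhood $S^1\times\C^n$ with the action $t\cdot(w,z)=(t^pw,t^{q_1}z_1,\dots,t^{q_n}z_n)$.
A ball in $\{1\}\times\C^n$ is a slice there, so the two definitions agree.
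The orientation convention is implicit in \cite{AC}; it is needed because conjugating $z_j$ changes the sign of $q_j$.
Our proof applies to every positively oriented choice of coordinates.
\end{remark}

\begin{definition}
A map $u:M\to\C^m$ has \emph{weight $k$} if $u(t\cdot x)=t^ku(x)$ for all $t\in S^1$ and $x\in M$.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $C$, $D$ and $\U$ be as in Theorem \ref{thm:slice}, and let $g:D\to\C^m$ satisfy $g(\zeta\cdot z)=\zeta^kg(z)$ for all $\zeta\in\Z_p$.
Then there is a map $u:M\to\C^m$ of weight $k$, supported in $\U$, with $u(t\cdot z)=t^kg(z)$ for all $z$ near $0$.
In particular, we may take $g=1$ whenever $p$ divides $k$.
\end{lemma}

\begin{proof}
Let $\chi$ be a radial cut-off function on $D$, equal to $1$ near $0$ and to $0$ near $\partial D$.
The expression $\chi(z)t^kg(z)$ takes the same value at $(t\zeta,z)$ and at $(t,\zeta\cdot z)$, so it descends to $\U$.
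Extend it by zero.
\end{proof}

\section{Chern numbers and maps to spheres}\label{sec:chern}

Here we compute the Chern number from an equivariant map to a sphere.
Let $\underline X$ be the vector field generating the flow $x\mapsto e^{2\pi i\theta}\cdot x$.
A \emph{normalized connection form} is an invariant $1$-form $\alpha$ with $\alpha(\underline X)=1$.
We include the usual proof that the Chern number is well defined.

\begin{lemma}\label{lem:independent}
All normalized connection forms give the same value of $\int_M\alpha\wedge(d\alpha)^n$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be two of them, and put $\sigma=\sum_{i+j=n-1}(d\alpha)^i\wedge(d\beta)^j$.
Contraction with $\underline X$ kills $\alpha-\beta$, and by Cartan's formula it kills $d\alpha$ and $d\beta$.
A form of top degree killed by this contraction is zero, so $(\alpha-\beta)\wedge d\alpha\wedge\sigma=0$ and $(\alpha-\beta)\wedge(d\beta)^n=0$.
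Therefore
\[
d(\alpha\wedge\beta\wedge\sigma)=\alpha\wedge(d\alpha-d\beta)\wedge\sigma=\alpha\wedge(d\alpha)^n-\beta\wedge(d\beta)^n,
\]
and Stokes' theorem applies.
\end{proof}

Recall that the degree of a map $F:M\to S^{2n+1}$ is the number of preimages of any regular value, counted with the signs of the Jacobians.
It satisfies $\int_MF^*\omega=\deg F\int_{S^{2n+1}}\omega$ for every form $\omega$ of top degree \cite[Chapters 3 and 4]{GP}.

\begin{lemma}\label{lem:degree}
If $F:M\to S(p_0,\dots,p_n)$ is equivariant, then
\[
c(M,\psi)=\frac{\deg F}{p_0\cdots p_n}.
\]
\end{lemma}

\begin{proof}
Write $w_j=x_j+iy_j$.
As in \cite[Proposition 3.8]{AC}, we use the form
\[
\lambda=\frac1{2\pi}\sum_{j=0}^n\frac{x_j\,dy_j-y_j\,dx_j}{p_j}.
\]
It is invariant, and on the sphere $\lambda(\underline X)=\sum_j|w_j|^2=1$.
Hence $F^*\lambda$ is a normalized connection form on $M$.
By Stokes' theorem on the unit ball $B\subset\C^{n+1}$, whose volume is $\pi^{n+1}/(n+1)!$, we get
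\[
c(M,\psi)=\int_MF^*\bigl(\lambda\wedge(d\lambda)^n\bigr)=\deg F\int_B(d\lambda)^{n+1}=\frac{\deg F}{p_0\cdots p_n}.\qedhere
\]
\end{proof}

\section{Proofs of Proposition \ref{prop:map} and Theorem \ref{thm:main}}\label{sec:proof}

In this section the action is pseudo-free, and $\ell$ and $a_j(C)$ are as in Proposition \ref{prop:map}.
We need the following standard consequence of Sard's theorem.

\begin{theorem}[{\cite[Chapter 2, \S3]{GP}}]\label{thm:sard}
Let $N$ and $V$ be manifolds without boundary.
If $0$ is a regular value of $\Phi:N\times V\to\C^m$, then $0$ is a regular value of $\Phi(\cdot,v)$ for almost every $v\in V$.
\end{theorem}

We first construct the last $n$ components of $F$.

\begin{lemma}\label{lem:f}
There is a map $f:M\to\C^n$ of weight $1$ whose zero set consists of the exceptional orbits and a finite set $\mathcal F$ of free orbits, with the following property.
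For every sufficiently small slice $D_C$ of $C\in\E\cup\mathcal F$, the restriction $g_C=f|_{D_C}$ is
\begin{enumerate}
\item the power map $z\mapsto(z_1^{a_1(C)},\dots,z_n^{a_n(C)})$, if $C\in\E$;
\item a diffeomorphism onto a neighborhood of $0$, if $C\in\mathcal F$.
\end{enumerate}
Here the slices of exceptional orbits are taken inside fixed slices with coordinates as in Section \ref{sec:local}.
\end{lemma}

\begin{proof}
Since $a_jq_j\equiv1$ modulo $p$, the power map $g$ in (1) satisfies $g(\zeta\cdot z)=\zeta g(z)$.
Applying Lemma \ref{lem:extend} in disjoint tubes and adding the results, we obtain a map $f_0$ of weight $1$ which satisfies (1).

Let $M^\circ$ be the union of the free orbits.
The exceptional orbits are isolated in $f_0^{-1}(0)$, so $K=f_0^{-1}(0)\cap M^\circ$ is compact.
By Lemma \ref{lem:extend}, there are functions $u_1,\dots,u_r:M\to\C$ of weight $1$, compactly supported in $M^\circ$, with no common zero on $K$.
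Put
\[
f_v=f_0+u_1v_1+\dots+u_rv_r,\qquad v=(v_1,\dots,v_r)\in(\C^n)^r.
\]
If $x\in M^\circ$ and $f_v(x)=0$, then some $u_i(x)$ is non-zero, for otherwise $x$ would be a common zero in $K$.
Varying $v_i$ shows that $(x,v)\mapsto f_v(x)$ is a submersion at such a point.
By Theorem \ref{thm:sard}, we may choose $v$ so that $0$ is a regular value of $f=f_v$ on $M^\circ$.

Near the exceptional orbits $f=f_0$.
So (1) holds, and $f^{-1}(0)\cap M^\circ$ is a compact invariant $1$-manifold, that is, a finite union of orbits.
Along these orbits $df$ is surjective and kills $\underline X$, so it is an isomorphism on the tangent space of a slice.
The inverse function theorem gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:map}]
Take $f$ from Lemma \ref{lem:f}, and disjoint tubes $\U_C$ around the orbits $C\in\E\cup\mathcal F$.
Apply Lemma \ref{lem:extend} with $g=1$ in each tube, add the results, and shrink the slices.
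This gives a function $h:M\to\C$ of weight $\ell$ with $h(t\cdot z)=t^\ell$ on every $\U_C$.
Since $h$ and $f$ have no common zero, we obtain an equivariant map
\[
F=\frac{(h,f)}{|(h,f)|}:M\to S(\ell,1,\dots,1).
\]

We identify the part $\{w_0\neq0\}$ of the sphere with $S^1\times\C^n$ by the orientation-preserving diffeomorphism $(w_0,w)\mapsto(w_0/|w_0|,\,w/|w_0|)$.
On $S^1\times D_C$ we then have
\begin{equation}\label{eq:local}
F\circ\rho\,(t,z)=\bigl(t^\ell,\;t\,g_C(z)\bigr).
\end{equation}
The derivative of this map is block triangular, so its Jacobian has the same sign as that of $g_C$ at $z$.

Let $b\in\C^n$ be a small vector with no zero coordinate.
We count the preimages of the point $(1,b)\in S^1\times\C^n$.
Each of them satisfies $|f|=|b|\,|h|$.
As $h$ is bounded and $|f|$ is bounded away from zero outside the interiors of the tubes, all preimages lie in these interiors when $b$ is small enough.
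By \eqref{eq:local}, those in $\U_C$ are the images under $\rho$ of the solutions of
\[
t^\ell=1,\qquad g_C(z)=t^{-1}b.
\]
\begin{itemize}
\item Let $C\in\E$.
Each of the $\ell$ values of $t$ gives $a_1(C)\cdots a_n(C)$ values of $z$.
At these points $g_C$ is holomorphic with invertible derivative, so every sign is positive.
Since $\rho$ is $p(C)$-to-one, the tube contributes $\ell\,a_1(C)\cdots a_n(C)/p(C)$.
\item Let $C\in\mathcal F$.
Each value of $t$ gives one value of $z$, and the Jacobian of $g_C$ has a constant sign $\varepsilon(C)=\pm1$.
The tube contributes $\ell\,\varepsilon(C)$.
\end{itemize}
Thus $(1,b)$ is a regular value, and
\begin{equation}\label{eq:count}
\deg F=\sum_{C\in\E}\frac{\ell}{p(C)}\,a_1(C)\cdots a_n(C)+\ell\sum_{C\in\mathcal F}\varepsilon(C).
\end{equation}
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:degree} and Proposition \ref{prop:map},
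\[
c(M,\psi)=\frac{\deg F}{\ell}\equiv\sum_{C\in\E}\frac{a_1(C)\cdots a_n(C)}{p(C)}\modz,
\]
and $a_j(C)$ is the inverse of $q_j(C)$ modulo $p(C)$.
\end{proof}

\begin{remark}\label{rem:PH}
The map $f$ is a section of $E^{\oplus n}$, whose Euler class is $c_1(E)^n$.
After division by $\ell$, equation \eqref{eq:count} says that the Euler number of this orbibundle is the sum of the local indices of $f$, each divided by the order of the isotropy subgroup.
This is a Poincar\'e--Hopf formula of the kind that Satake \cite{Sa} proved for vector fields on orbifolds; see also \cite{GZ}.
For $n=1$ it is, up to sign conventions, the familiar expression for the Euler number of a Seifert fibration \cite{NR}.
\end{remark}

\begin{remark}
We have assumed $n\geq1$.
If $n=0$, each component of $M$ is one orbit.
With the orientation given by the action, Theorem \ref{thm:main} then reduces to the evident equality $\int_C\alpha=1/p(C)$.
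\end{remark}

\section{An application}\label{sec:application}

We now drop the assumption that the action is pseudo-free, and use a sphere with more coordinates of weight $\ell$.

\begin{proof}[Proof of Theorem \ref{thm:denominator}]
The union $\Sigma$ of the exceptional orbits is the union of finitely many closed submanifolds of dimension at most $2d+1$.
These are the components of the fixed sets $M^{\Z_p}$, where $p>1$ divides $\ell$.

By Lemma \ref{lem:extend} and compactness, there are functions $u_1,\dots,u_r$ of weight $\ell$ with no common zero on $M$.
By Theorem \ref{thm:sard}, for almost all $v_1,\dots,v_r\in\C^{d+1}$ the map $h=\sum_iu_iv_i$ has $0$ as a regular value, both on $M$ and on each of these submanifolds.
Since $2d+1<\dim_\R\C^{d+1}$, the map $h$ does not vanish on $\Sigma$.
Hence $Y=h^{-1}(0)$ consists of free orbits.
It is a closed submanifold of dimension $2(n-d)-1$, and it is empty if $d=n$.

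In the same way, there are finitely many functions of weight $1$ with no common zero on $Y$.
A generic combination of them with coefficients in $\C^{n-d}$ is a map $f:M\to\C^{n-d}$ of weight $1$ with no zero on $Y$, because $\dim Y<2(n-d)$.
Therefore
\[
F=\frac{(h,f)}{|(h,f)|}:M\to S(\underbrace{\ell,\dots,\ell}_{d+1},\underbrace{1,\dots,1}_{n-d})
\]
is an equivariant map, and Lemma \ref{lem:degree} gives $\ell^{d+1}c(M,\psi)=\deg F\in\Z$.
\end{proof}

\end{document}
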